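\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\calM}{{\mathcal M}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\calX}{{\mathcal X}}
\newcommand{\bA}{{\mathbf A}}
\newcommand{\bB}{{\mathbf B}}
\newcommand{\adot}{a_\bullet}
\newcommand{\Fl}{{\mathbb F}\ell}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\adj}{adj}

\title[Square formulations without auxiliary variables]{Square formulations of Schubert problems without auxiliary variables}
\author{Claude}
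\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
To certify numerical solutions of a Schubert problem, one wants a system with as many equations as variables. The known general constructions achieve this by adding many variables. We show that none need be added. For every transverse instance of a Schubert problem on a Grassmannian or flag manifold, the determinantal ideal in local coordinates has as many generators as there are coordinates. These generators are written down directly from the flags, and their degrees and cost of evaluation are polynomial in the dimension. For general flags the same holds in every Lie type. In the worst case the number of variables is optimal up to a constant factor, and no bilinear system in the local coordinates and auxiliary variables attains it.
\end{abstract}

\maketitle

\section*{Introduction}

A numerical solver returns approximations, and Smale's $\alpha$-theory can turn them into proofs~\cite{BCSS,alphaC}. It requires the solutions to be nonsingular and the system to be \emph{square}, with one equation for each variable. A Schubert problem asks for the linear spaces, or flags of linear spaces, in prescribed positions relative to $s$ given flags. Its natural equations are minors of matrices of local coordinates, and they usually far outnumber the coordinates.

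Hauenstein, Hein, and Sottile~\cite{HHS} overcame this by passing to a larger space. For general flags, their primal-dual formulation presents a Schubert problem on a flag manifold of dimension $N$ by $(s-1)N$ bilinear equations in as many variables, and by about half that number on a Grassmannian. Hein and Sottile~\cite{HS} then found a lifted bilinear formulation which is typically smaller, and Pak and Robichaux, with Speyer, gave lifted systems in all classical types~\cite{PR}. For three conditions, Hodges and Yin~\cite{HY} use a square system on a product of two Deodhar tori. The price of lifting can be high. A problem on $\Gr(k,2k)$ whose conditions all have codimension two needs only $k^2-4$ local coordinates, but its primal-dual formulation has about $k^4/4$ variables and its lifted formulation has on the order of $k^3$. Duff, Hein, and Sottile~\cite{DHS} instead keep the local coordinates and pass to a square subsystem. This has extraneous solutions, which they rule out using global information such as a count of solutions.

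We show that one can have a square system with neither auxiliary variables nor extraneous solutions. In any of the usual systems of $m$ local coordinates, the ideal of a transverse instance is generated by $m$ explicit polynomials, whose degrees and evaluation costs are polynomial in the dimension of the ambient vector space (Theorem~\ref{T:main}). We call this the \emph{intrinsic formulation}. The flags need not be general: transversality, without which the solutions are not all nonsingular, is the only hypothesis. Even this need not be checked in advance, since every nonsingular solution of our system solves the Schubert problem, whatever the flags.

That a finite set in $\C^m$ is a complete intersection is classical. The usual generators have degree up to the number of points, which for us may be exponential in $m$, and finding them takes exponential time~\cite{BJS}. Our point is that for Schubert problems there are generators of polynomial size which can be written down without solving anything. We build on several earlier ideas. The description of a Schubert cell by few equations and inequations is essentially that of Fomin and Zelevinsky~\cite{FZ}. The determinant that detects extraneous solutions comes from linkage~\cite{PS}. Our last equation is modeled on a lemma of Mohan Kumar~\cite{MK}, and to treat special flags we use Newton--Hensel lifting as in~\cite{GLS}.

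Our equations are not bilinear. This cannot be avoided, as for some of the problems above every system that is bilinear in the local coordinates and in auxiliary variables needs on the order of $k^3$ variables.

Section~\ref{S:equations} gives equations for Schubert varieties and cells, treating Grassmannians and flag manifolds together. We construct the intrinsic formulation in Section~\ref{S:intrinsic}. In Section~\ref{S:improve} we lower its degrees and prove lower bounds. Section~\ref{S:types} extends it, for general flags, to every Lie type, and records what remains open.

\section{Equations for Schubert problems}\label{S:equations}

\subsection{Schubert problems in local coordinates}

Fix $\adot\colon 0<a_1<\dotsb<a_t<n$ and set $\ell:=a_t$. Let $\Fl(\adot,n)$ be the manifold of flags in $\C^n$ with these dimensions, and let $N$ be its dimension. It is the Grassmannian $\Gr(\ell,n)$ when $t=1$. Let $\calS$ be the set of $\ell\times n$ matrices of rank $\ell$, and write $A_a$ for the first $a$ rows of $A$. A matrix $A\in\calS$ represents the flag of row spaces of the $A_a$, for $a\in\adot$.

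A Schubert condition is a permutation $w\in S_n$ with descents in $\adot$. Put
\[
  \rho_w(a,j)\ :=\ \#\{i\le a\mid w(i)>j\}\,.
\]
Let $\calX_w\subset\calS$ consist of those $A$ for which the last $n-j$ columns of $A_a$ have rank at most $\rho_w(a,j)$, for all $a\in\adot$ and $0<j<n$. It is irreducible, and we write $|w|$ for its codimension. Equality of all these ranks defines the dense open \emph{cell} $\calX^\circ_w$. The flag represented by $M$ lies in the Schubert variety $X_w$ defined by the rows of $\Phi\in\GL_n$ exactly when $M\Phi^{-1}\in\calX_w$.

By \emph{local coordinates} we mean an affine space $\calM\subset\calS$ of matrices $M(x)$, where $x\in\C^m$ and $M$ is affine-linear in $x$. Let $w^1,\dotsc,w^s$ be conditions of positive codimension with $|w^1|+\dotsb+|w^s|=m$, and let $\Phi^1,\dotsc,\Phi^s\in\GL_n$. Define
\[
  \bA(x)\ :=\ \bigl(M(x)(\Phi^1)^{-1},\dotsc,M(x)(\Phi^s)^{-1}\bigr)\ \in\ \calS^s\,,
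\]
and let $\calX:=\calX_{w^1}\times\dotsb\times\calX_{w^s}$, with $\calX^\circ$ the product of the cells. The \emph{instance} is the scheme $Z:=\bA^{-1}(\calX)\subset\C^m$. It is \emph{transverse} if it is finite and reduced, and it \emph{lies in the cells} if $\bA(Z)\subset\calX^\circ$. Both hold for general flags, by Kleiman's theorem~\cite{Kl}.

This covers the three traditional choices of~\cite[\S1.3]{HHS}. A translate of the big cell gives $m=N$, and a general translate contains any given finite set of solutions. For general flags one may absorb one condition by taking $\calM$ to parametrize its Schubert cell, which lowers $m$ by its codimension. On a Grassmannian two conditions may be absorbed. When $m=1$ there is a single hypersurface condition and the system is already square, so we assume that $m\ge2$.

We call a polynomial \emph{small} if its degree, and the length of a division-free straight-line program computing it, are bounded by a fixed polynomial in $n$. The constants in our programs come from the entries of the $\Phi^\nu$ and from randomly chosen numbers by polynomially many arithmetic operations. Sums and products of polynomially many small polynomials are small, as are determinants of polynomial order with small entries~\cite{Be} and compositions of two small maps. By interpolation, the coefficients of a small polynomial with respect to one variable are small. Hence so are its partial derivatives.

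\subsection{Equations for Schubert varieties and cells}

Fix $w$. Suppose that $a\in\adot$, $0<j<n$, and $\rho_w(a,j)<a$. Let $R_{a,j}$ be an $n\times a$ matrix whose first $\rho_w(a,j)+1$ columns vanish in the first $j$ rows. For $A\in\calX_w$ the corresponding columns of $A_aR_{a,j}$ are dependent. Thus
\begin{equation}\label{Eq:y}
  y_\tau(A)\ :=\ \sum_{a,j}\det(A_aR_{a,j})\,,\qquad \tau=(R_{a,j})\,,
\end{equation}
vanishes on $\calX_w$. It is small and has degree at most $\ell$. The $y_\tau$ include every $a\times a$ minor of $A_a$ which has more than $\rho_w(a,j)$ of its columns among the last $n-j$. These Pl\"ucker coordinates generate the ideal of $\calX_w$ in $\calS$~\cite{Ra}, and therefore so do the $y_\tau$.

For $i\le\ell$, let $\lceil i\rceil$ be the least member of $\adot$ that is at least $i$. Let $p_a$ be the minor of $A_a$ in columns $w(1),\dotsc,w(a)$. Let $q_{ij}$ be obtained from $p_{\lceil i\rceil}$ by using column $j$ in place of column $w(i)$, and set
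\[
  p\ :=\ p_{\lceil1\rceil}\,p_{\lceil2\rceil}\dotsb p_{\lceil\ell\rceil}\,.
\]
Call a position $\beta=(i,j)$ \emph{normal} if $j>w(i)$ and $j\notin\{w(1),\dotsc,w(\lceil i\rceil)\}$. There are $|w|$ normal positions. For each of them $q_\beta$ is one of the $y_\tau$, as it has $\rho_w(\lceil i\rceil,j-1)+1$ columns with index at least $j$.

\begin{lemma}\label{L:cell}
The cell $\calX_w^\circ$ is the set where $p\ne0$ and $q_\beta=0$ for all normal $\beta$. For each $\tau$ there are small polynomials $C_{\tau,\beta}$ of degree at most $\ell^2$ with
\begin{equation}\label{Eq:syzygy}
  p\,y_\tau\ =\ \sum_{\beta\ {\rm normal}}C_{\tau,\beta}\,q_\beta\,.
\end{equation}
In particular, these $q_\beta$ generate the ideal of $\calX_w$ where $p\neq0$.
\end{lemma}

\begin{proof}
If $p(A)\ne0$, let $\widehat A$ have entries $q_{ij}/p_{\lceil i\rceil}$. By Cramer's rule, $\widehat A$ is the unique matrix which represents the same flag as $A$ and satisfies
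\begin{equation}\label{Eq:normalform}
  \widehat A_{i,w(k)}\ =\ \delta_{ik}\qquad\mbox{for } k\le\lceil i\rceil\,.
\end{equation}
The echelon matrices with pivots $w$, which parametrize the Schubert cell, are exactly the matrices satisfying~\eqref{Eq:normalform} whose normal entries vanish. This proves the first assertion.

It suffices to prove~\eqref{Eq:syzygy} for one term $y(A)=\det(A_aR)$ of~\eqref{Eq:y}. Let $\widetilde A:=(q_{ij})$. Since $p_a(\widehat A)=1$, we have $y(A)=p_a\,y(\widehat A)$, and so
\[
  y(\widetilde A)\ =\ p_{\lceil1\rceil}\dotsb p_{\lceil a-1\rceil}\;y(A)\,.
\]
Replace the normal entries of $\widetilde A$ by zero, one at a time. In the final matrix, row $i$ vanishes after column $w(i)$, so $y$ vanishes on it. As $y$ is affine-linear in each entry, we obtain $y(\widetilde A)=\sum_\beta c_\beta q_\beta$, where $c_\beta$ is a partial derivative of $y$ evaluated at an intermediate matrix. Each $c_\beta$ is small, of degree at most $(a-1)\ell$. Now multiply by $p_{\lceil a\rceil}\dotsb p_{\lceil\ell\rceil}$.
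\end{proof}

\section{Intrinsic formulation of Schubert problems}\label{S:intrinsic}

A square subsystem $F_1=\dotsb=F_m=0$ of the equations for $Z$ has extraneous solutions. We first show how to discard them, given a polynomial that vanishes on them and nowhere on $Z$. We then construct such a polynomial.

\subsection{Discarding extraneous solutions}

By a \emph{family} we mean a collection of polynomials in $x\in\C^m$ which depend polynomially on a parameter in an affine space. Let $Z$ be the common zero set of a family. A general member vanishes at no point of a given finite set disjoint from $Z$. We write $V(\cdot)$ for zero sets.

Take members $F_0,F_1,\dotsc,F_m$ with $F_1$ of degree $E>0$, and take linear coordinates $x=(x',u)$ in which the coefficient of $u^E$ in $F_1$ is nonzero. We scale $F_1$ to be monic in $u$. For a polynomial $P$, let $\Nm(P)\in\C[x']$ be the determinant of multiplication by $P$ on the free $\C[x']$-module $\C[x',u]/(F_1)$. Put $\Pi:=F_2\dotsb F_m$, and let $L(P)$ be the coefficient of $\eps$ in $\Nm(\Pi+\eps P)$. If $u_1,\dotsc,u_E$ are the roots of $F_1(x',u)$, repeated according to multiplicity, then
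\begin{equation}\label{Eq:roots}
  \Nm(P)\ =\ \prod_{i}P(x',u_i)\,,\qquad
  L(P)\ =\ \sum_i P(x',u_i)\prod_{j\ne i}\Pi(x',u_j)\,.
\end{equation}
Given one more polynomial $h$, set $r_k:=\Nm(F_k)$ and consider the square system
\begin{equation}\label{Eq:system}
  r_2\ =\ \dotsb\ =\ r_m\ =\ 0\,,\qquad e\ :=\ u\,L(h)-L(uh)+r_0\ =\ 0\,.
\end{equation}
Only $e$ involves $u$. If the $F_k$ and $h$ are small, then so are these polynomials. In the basis $1,u,\dotsc,u^{E-1}$, the $(i,j)$ entry of multiplication by $P$ has degree at most $\deg P+j-i$. Hence
\begin{equation}\label{Eq:degrees}
  \deg\Nm(P)\le E\deg P\,,\qquad \deg L(P)\le(E-1)\deg\Pi+\deg P\,.
\end{equation}

\begin{lemma}\label{L:discard}
Suppose that $V(F_1,\dotsc,F_m)\smallsetminus V(h)\subset Z$.
\begin{enumerate}
\item Every nonsingular solution of~\eqref{Eq:system} is an isolated point of $Z$.
\item Suppose also that $Z$ is finite and that at each of its points the differentials of the members of the family span the cotangent space. Assume that $x\mapsto x'$ is injective on $Z$, that neither $\partial F_1/\partial u$ nor $h$ vanishes at any point of $Z$, and that $F_2,\dotsc,F_m,F_0$ are general, chosen in this order. Then the polynomials~\eqref{Eq:system} generate the ideal of the set $Z$.
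\end{enumerate}
\end{lemma}

In the setting of (2), the conditions on $F_1$ and on the projection hold when $F_1$ and then the coordinates are general.

\begin{proof}
Let $x'\in V(r_2,\dotsc,r_m)$. Each of $F_2,\dotsc,F_m$ vanishes at one of the points $(x',u_i)$. Number the roots so that $\Pi(x',u_1)=0$, and put $\kappa:=\prod_{i>1}\Pi(x',u_i)$. By~\eqref{Eq:roots} we have $L(P)=\kappa P(x',u_1)$, so that
\begin{equation}\label{Eq:e}
  e(x',u)\ =\ \kappa\,h(x',u_1)\,(u-u_1)\ +\ r_0(x')\,.
\end{equation}
Suppose that $\kappa\,h(x',u_1)\ne0$. Since $\kappa\ne0$, the only root at which an $F_k$ with $2\le k\le m$ can vanish is $u_1$, so they all vanish there. Since $h(x',u_1)\ne0$, the point $(x',u_1)$ lies in $Z$. Then $r_0(x')=0$, and it is the only solution of~\eqref{Eq:system} above $x'$.

At a nonsingular solution we have $\partial e/\partial u\ne0$, so the previous paragraph shows that it lies in $Z$. Conversely, each point $(x',u)\in Z$ solves~\eqref{Eq:system}, as we may take $u_1=u$ in~\eqref{Eq:e}. This proves (1).

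For (2), let $Z'$ be the projection of $Z$. If $x'\notin Z'$, then none of the points $(x',u_i)$ lies in $Z$, so $\Nm(F)(x')\ne0$ for a general member $F$. Thus each of $r_2,\dotsc,r_m$ properly cuts every positive-dimensional component of the zero set of its predecessors in $\C^{m-1}$. It follows that $V(r_2,\dotsc,r_m)$ is finite, and that $r_0$ does not vanish at its points outside $Z'$. Above such a point we must have $\kappa\,h(x',u_1)=0$ by the first paragraph. So $e$ is a nonzero constant there, and there is no solution.

Now let $z=(z',u_1)\in Z$. The root $u_1$ is simple and the other points $(z',u_i)$ are not in $Z$. By generality, $F_2,\dotsc,F_m$ do not vanish at those points, and $dF_1,\dotsc,dF_m$ are independent at $z$. Hence $\kappa\,h(z)\ne0$, so $z$ is the only solution above $z'$ and $\partial e/\partial u\neq0$ at $z$. Near $z$, the hypersurface $V(F_1)$ is the graph of a holomorphic function $u_1(x')$, and $r_k$ is a unit times $F_k(x',u_1(x'))$ for $2\le k\le m$. Therefore $dr_2,\dotsc,dr_m$ are independent at $z'$. So the solutions of~\eqref{Eq:system} are the points of $Z$, and all are nonsingular.
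\end{proof}

\subsection{Detecting extraneous solutions}

We return to an instance $Z$ of a Schubert problem. A superscript $\nu$ marks the polynomials of Section~\ref{S:equations} for the condition $w^\nu$, regarded as functions of the $\nu$th factor of $\calS^s$. The sums
\begin{equation}\label{Eq:family}
  f\ =\ y^1_{\tau_1}+\dotsb+y^s_{\tau_s}
\end{equation}
generate the ideal of $\calX$. Thus the polynomials $F=f\circ\bA$ form a family, of degree at most $\ell$, which generates the ideal of the scheme $Z$.

Choose $f_1,\dotsc,f_m$ of the form~\eqref{Eq:family}, and let $F_k:=f_k\circ\bA$. Lemma~\ref{L:cell} gives
\begin{equation}\label{Eq:C}
  f_k\ =\ \sum_{\nu,\beta}C_{k,(\nu,\beta)}\;\frac{q^\nu_\beta}{p^\nu}\,.
\end{equation}
There are $\sum_\nu|w^\nu|=m$ pairs $(\nu,\beta)$, so the matrix $C$ is square. The polynomial
\[
  g\ :=\ p^1\dotsb p^s\,\det C
\]
is small, and $\deg g\le(s+m)\ell^2\le2m\ell^2$.

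\begin{lemma}\label{L:g}
At a point where $f_1=\dotsb=f_m=0$ and $g\ne0$, with coordinates in any field containing $\C$, all the functions~\eqref{Eq:family} vanish. At a point of $\calX^\circ$ where $df_1,\dotsc,df_m$ are independent, $g\ne0$.
\end{lemma}

\begin{proof}
In the first case, \eqref{Eq:C} forces every $q^\nu_\beta$ to vanish, and we apply~\eqref{Eq:syzygy}. In the second case, no $p^\nu$ vanishes and $df_k=\sum C_{k,(\nu,\beta)}\,dq^\nu_\beta/p^\nu$, so $C$ is invertible.
\end{proof}

If $Z$ lies in the cells, we may take $h=g\circ\bA$ in Lemma~\ref{L:discard}. For special flags a solution may lie outside the cells, where $g$ vanishes. We will instead test $g$ along an arc that leaves the solution and enters the cells. For this we need to bound its order of vanishing.

\begin{lemma}\label{L:order}
A polynomial $H$ that is not identically zero on $\calX$ vanishes to order at most $n^2\deg H$ at any smooth point of $\calX$, as a function on $\calX$.
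\end{lemma}

\begin{proof}
Let $B\subset\GL_n$ be the group of lower triangular matrices, and let $P_i\supset B$ be the group in which the entry $(i,i+1)$ may also be nonzero. The preimage of $X_w$ in the manifold of complete flags is a Schubert variety. Hence $\calX_w$ consists of the first $\ell$ rows of the matrices in the closure in $\GL_n$ of a double coset of $B$. This closure is a product $BP_{i_1}\dotsb P_{i_r}$ with $r\le\binom n2$, and each factor is open in a linear space of matrices. So there is a polynomial map $\psi$ of degree at most $n^2$ which sends an open subset of an affine space onto $\calX$. The order of $H|_\calX$ at $\psi(b)$ is at most the order at $b$ of the nonzero polynomial $H\circ\psi$, and so is at most its degree.
\end{proof}

Fix an $s$-tuple $\Xi$ of $\ell\times n$ matrices. Let $F(x,\eps)$ be the vector with entries $f_k(\bA(x)+\eps\Xi)$ for $k=1,\dotsc,m$. Let $J(x)$ be the Jacobian matrix of $F(x,0)$, and let $\delta:=\det J$. Taylor expansion in new variables $\eta=(\eta_1,\dotsc,\eta_m)$ gives
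\[
  F(x+\delta\eta,\,\delta^2\eps)\ =\ F(x,0)\ +\ \delta J\eta\ +\ \delta^2Q(x,\eta,\eps)\,,
\]
where $Q$ is a polynomial involving only monomials $\eta^\alpha\eps^b$ with $|\alpha|+2b\ge2$. It is small, as one sees by treating $\delta$ as an independent variable and extracting coefficients. The equation
\begin{equation}\label{Eq:fixed}
  \eta\ =\ -\adj(J)\,Q(x,\eta,\eps)
\end{equation}
has a unique solution $\eta=\sum_{j\ge1}\eta^{(j)}(x)\eps^j$ with polynomial coefficients. Iterating~\eqref{Eq:fixed} $j$ times from $\eta=0$ computes it modulo $\eps^{j+1}$. For this solution $\delta J\eta=-\delta^2Q$, so the formal arc
\[
  \bB(x,\eps)\ :=\ \bA(x+\delta\eta)+\delta^2\eps\,\Xi
\]
satisfies
\begin{equation}\label{Eq:arc}
  \bB(x,0)=\bA(x)\qquad\mbox{and}\qquad f_k(\bB(x,\eps))=F_k(x)\quad\mbox{for } k=1,\dotsc,m\,.
\end{equation}
Put $\omega:=2m\ell^2n^2$. Let $T(x,\eps)$ be the truncation of $g(\bB(x,\eps))$ modulo $\eps^{\omega+1}$. Choose $\eps_0\in\C$ and define
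\begin{equation}\label{Eq:h}
  h(x)\ :=\ T(x,\eps_0)\,.
\end{equation}

\begin{lemma}\label{L:h}
The polynomial $h$ is small, and $V(F_1,\dotsc,F_m)\smallsetminus V(h)\subset Z$. If $dF_1,\dotsc,dF_m$ are independent at each point of $Z$, and $\Xi$ and then $\eps_0$ are general, then $h$ vanishes nowhere on $Z$.
\end{lemma}

\begin{proof}
Let $K$ bound the degree in $x$ of $\adj(J)Q$. The inequality $|\alpha|+2b\ge2$ and induction give $\deg\eta^{(j)}\le(2j-1)K$, so the degree of $h$ is polynomially bounded. We compute $T$ by $\omega$ iterations of~\eqref{Eq:fixed} and one evaluation of $g$, all in power series truncated at order $\omega$. Thus $h$ is small.

Suppose that $x\in V(F_1,\dotsc,F_m)$ and $h(x)\ne0$. By~\eqref{Eq:arc}, $\bB(x,\eps)$ is a point over $\C((\eps))$ at which the $f_k$ vanish and $g$ does not. By Lemma~\ref{L:g}, every function~\eqref{Eq:family} vanishes on this arc. Setting $\eps=0$ shows that $x\in Z$.

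For the last assertion, note that $Z$ is finite, so it suffices to treat one point $z\in Z$. We have $\delta(z)\ne0$. Near $\bA(z)$ the $f_k$ define a smooth variety of codimension $m$ that contains $\calX$, and which therefore coincides with $\calX$. Thus $\calX$ is smooth at $\bA(z)$, the image of $d\bA$ is complementary to its tangent space, and the arc $\bB(z,\eps)$ lies in $\calX$. The tangent vector of the arc is $\delta(z)^2$ times the projection of $\Xi$ to that tangent space along the image of $d\bA$. So it is a general tangent vector when $\Xi$ is general.

By Lemma~\ref{L:g}, $g$ is nonzero at the points of $\calX^\circ$ near $\bA(z)$. By Lemma~\ref{L:order}, the order of $g|_\calX$ at $\bA(z)$ is then at most $\omega$. Its initial form is nonzero on a general tangent vector, so $g(\bB(z,\eps))$ has this same order. Hence $T(z,\eps)$ is a nonzero polynomial in $\eps$, and $h(z)\ne0$ for general $\eps_0$.
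\end{proof}

\subsection{The intrinsic formulation}

The construction involves the following choices, in order: $f_1$, the coordinates $(x',u)$, the functions $f_2,\dotsc,f_m,f_0$, the matrices $\Xi$, and the number $\eps_0$. We assume that $F_1$ is not constant. (If a general member of the family is constant, the problem is trivial.)

\begin{theorem}\label{T:main}
Let $Z\subset\C^m$ be an instance of a Schubert problem on a Grassmannian or flag manifold, given by arbitrary flags, in any system of $m\geq2$ local coordinates. With $h$ as in~\eqref{Eq:h}, the system~\eqref{Eq:system} consists of $m$ small polynomials in these $m$ coordinates, and $r_2,\dotsc,r_m$ have degree at most $\ell^2$.
\begin{enumerate}
\item For all choices, every nonsingular solution of~\eqref{Eq:system} is an isolated point of $Z$.
\item If $Z$ is transverse and the choices are general, then $r_2,\dotsc,r_m,e$ generate the ideal of $Z$.
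\item If $Z$ is transverse and lies in the cells, as it does for general flags, then (1) and (2) also hold with $h=g\circ\bA$. In this case $\deg e\le3m\ell^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Smallness and (1) follow from Lemmas~\ref{L:h} and~\ref{L:discard}(1), and the bound on $\deg r_k$ follows from~\eqref{Eq:degrees}. If $Z$ is transverse, the differentials of the family span the cotangent space at each of its finitely many points, because the family generates its ideal. So $dF_1,\dotsc,dF_m$ are independent on $Z$ for general choices, and $h$ vanishes nowhere on $Z$ by Lemma~\ref{L:h}. Lemma~\ref{L:discard}(2) now gives (2).

For (3), use Lemma~\ref{L:g} in place of Lemma~\ref{L:h}. By~\eqref{Eq:degrees},
\[
  \deg e\ \le\ (\ell-1)(m-1)\ell+2m\ell^2+1\ \le\ 3m\ell^2\,.\qedhere
\]
\end{proof}

In particular, every transverse instance on a flag manifold of dimension $N$ is given by a square system of small polynomials in $N$ variables. Compare this with the $(s-1)N$ variables, for general flags, of~\cite[Theorems~2.9 and~4.6]{HHS}.

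\begin{remark}
The equations never have to be expanded into monomials. Write $\Psi$ for the map~\eqref{Eq:system}. Its program evaluates $\Psi$ and its Jacobian matrix, and running the program on absolute values gives a bound $K$ for $\|\Psi\|$ on the unit ball about $x$. By Cauchy's estimates, Smale's invariant satisfies $\gamma(\Psi,x)\le\max\{1,K\|D\Psi(x)^{-1}\|\}$. For rational flags the choices may be taken rational, so $\Psi$ may also be used to certify that solutions are real. By Theorem~\ref{T:main}(1), an unlucky choice can make a certification fail, but it cannot produce a false one.
\hfill$\diamond$
\end{remark}

\section{Improvements and their limits}\label{S:improve}

\subsection{Lower degrees}

The resultants in~\eqref{Eq:system} square the degrees of the minors. This can be avoided by choosing a chart adapted to one of the flags.

\begin{corollary}\label{C:chart}
Suppose that a transverse instance on a flag manifold of dimension $N\ge2$ has all its solutions in the Schubert cells. Then there is an affine chart containing them in which their ideal is generated by $N-1$ small polynomials of degree at most $\ell$ and one of degree at most $2N\ell^2+1$.
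\end{corollary}

\begin{proof}
Let $\calM$ consist of the matrices $\widehat A\Phi^s$, where $\widehat A$ satisfies~\eqref{Eq:normalform} for $w^s$. This chart contains the Schubert cell of $w^s$, and on it each $q^s_\beta$ is a coordinate function. Take one of these as both $u$ and $F_1$. As $Z\subset V(u)$, Lemma~\ref{L:discard}(2) applies with $h=g\circ\bA$ and $E=1$. The system is
\[
  F_2(x',0)=\dotsb=F_N(x',0)=0\,,\qquad h(x',0)\,u+F_0(x',0)=0\,.\qedhere
\]
\end{proof}

If a few auxiliary variables are acceptable, Lemma~\ref{L:cell} and the Rabinowitsch trick give a much simpler system.

\begin{proposition}\label{P:few}
Divide the $st$ minors $p^\nu_a$, for $a\in\adot$ and $\nu\le s$, as evenly as possible into $b\geq 1$ groups, with products $\pi_1,\dotsc,\pi_b$. For any flags, the square system
\[
  q^\nu_\beta(\bA(x))=0\quad(\nu\le s,\ \beta\mbox{ normal})\,,\qquad
  \theta_i\,\pi_i(\bA(x))=1\quad(i\le b)
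\]
in the $m+b$ variables $(x,\theta)$ defines a scheme isomorphic to the part of $Z$ lying in the cells. The first $m$ equations have degree at most $\ell$, and the others have degree at most $1+\ell\lceil st/b\rceil$.
\end{proposition}

\begin{proof}
The last $b$ equations define the open set where no $p^\nu$ vanishes. On this set the first $m$ generate the ideal of $Z$, by Lemma~\ref{L:cell}.
\end{proof}

\begin{example}
The problem on $\Gr(3,9)$ with 437 solutions in~\cite[Example~3.5]{HHS} has four conditions of codimension three and six hypersurface conditions. Its smallest formulation there has 24 variables. Using the reduced lifts of~\cite{HS} for two conditions, and determinants for the hypersurfaces, gives 16. Theorem~\ref{T:main} uses 12 variables, and Proposition~\ref{P:few} uses 13.

The problem on $\Fl(2{<}4{<}5,8)$ in~\cite[Example~4.11]{HHS} has a primal-dual formulation in 184 variables, which is reduced there to 41. The flag manifold has dimension 23 and one condition has codimension 7, so Theorem~\ref{T:main} uses 16 variables. These are counts of variables only, and we make no claim about running times in practice.
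\hfill$\diamond$
\end{example}

\subsection{Lower bounds}

Call a system \emph{bilinear} if its variables form two blocks and each equation is affine-linear in each block. The bilinear systems of~\cite{HHS,HS} have this form, with the local coordinates as one block.

\begin{proposition}\label{P:lower}
For each even $k$ there is a Schubert problem on $\Gr(k,2k)$ with $k^2/2$ conditions of codimension two and with $d\ge(k/8)^{k^2}$ solutions. Consider any square system having at least $d$ isolated solutions.
\begin{enumerate}
\item The product of its degrees is at least $(k/8)^{k^2}$. If its degrees are at most $k^c$ for a fixed $c>0$, then it has at least $(1-o(1))k^2/c$ variables.
\item If it is bilinear and one block has at most $k^2$ variables, then the other has at least $k^3/22-k^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Here $N=k^2$, and in this proof ${\rm e}$ is the base of natural logarithms. By the hook length formula, the intersection number $\sigma_1^N$ is at least $N!/(2k)^N\ge(k/2{\rm e})^N$. Expand $\sigma_1^N=(\sigma_2+\sigma_{1,1})^{N/2}$ into $2^{N/2}$ terms. One of them is at least $(k/(2\sqrt2\,{\rm e}))^N\ge(k/8)^N$, and it gives the problem. Part (1) is B\'ezout's theorem. For (2), let the blocks have sizes $a\le N$ and $b$. The multihomogeneous B\'ezout theorem~\cite{MS} gives
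\[
  (k/8)^N\ \le\ \binom{a+b}{a}\ \le\ \binom{N+b}{N}\ \le\ \Bigl(\frac{{\rm e}(N+b)}{N}\Bigr)^{N}\,,
\]
so that $N+b\ge Nk/(8{\rm e})\ge k^3/22$.
\end{proof}

On these problems the intrinsic formulation uses $k^2-4$ variables. By (1), this is optimal up to a constant factor among all systems of polynomially bounded degree, and by (2) no bilinear lift comes close. Part (1) is also asymptotically sharp at $c=1$, in the sense that Proposition~\ref{P:few} with $b=\lceil k^2/\log k\rceil$ has $(1+o(1))k^2$ variables and degrees $k^{1+o(1)}$.

\section{Intrinsic formulation in all Lie types}\label{S:types}

Let $G$ be a complex semisimple group of adjoint type, regarded as a group of matrices by its action on its Lie algebra $\mathfrak g$ in a Chevalley basis. Fix a maximal torus, a Borel subgroup $B$ containing it with unipotent radical $U$, and a parabolic subgroup $P\supset B$. Write $E_\beta$ for the root vectors, $W$ and $W_P$ for the Weyl groups, and $W^P$ for the shortest coset representatives. We use the same letter for an element of $W$ and a lift of it to $G$. For $w\in W^P$, let $\calX_w^\circ:=BwP\subset G$, with closure $\calX_w$ of codimension $|w|$. Smallness is now measured against $\dim G$.

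\begin{lemma}\label{L:types}
For $w\in W^P$ there are small polynomials $p$ and $q_\beta$, the latter $|w|$ in number, and a family of small polynomials $y_\tau$ containing the $q_\beta$, with these properties on $G$. The common zero set of the $y_\tau$ is $\calX_w$. The $q_\beta$ generate the ideal of $\calX^\circ_w$ in the open set $p\ne0$, which contains $\calX_w^\circ$. The identity~\eqref{Eq:syzygy} holds with small $C_{\tau,\beta}$.
\end{lemma}

\begin{proof}
Grade $\mathfrak g$ so that the Lie algebra of $P$ is $\mathfrak g_{\ge0}$, and order the basis by decreasing degree. Then $P$ is block upper triangular, the opposite Borel subgroup $B^-$ is block lower triangular, and the opposite unipotent radical $U_P^-$ is block lower unitriangular. For $\gamma\in G$, let $p_0(\gamma)$ be the product of the leading block principal minors of $w^{-1}\gamma$. If $w^{-1}\gamma\in B^-vP$ with $v\in W^P$, these are nonzero multiples of the corresponding minors of $v$. When $v\ne1$, it sends some root of $\mathfrak g_{>0}$ to a negative root, so its minor on $\mathfrak g_{>0}$ vanishes. Hence $p_0(\gamma)\ne0$ exactly when $\gamma\in wU_P^-P$. Such a $\gamma$ is uniquely of the form
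\begin{equation}\label{Eq:LU}
  \gamma\ =\ w\exp\Bigl(\sum_\beta\xi_\beta E_{-\beta}\Bigr)\pi\,,\qquad\pi\in P\,,
\end{equation}
where $\beta$ runs over the roots of $\mathfrak g_{>0}$. This is the block $LU$ factorization of $w^{-1}\gamma$. By Cramer's rule and the finite series for the logarithm, the $\xi_\beta$ and the entries of $\pi$ are small polynomials in $1/p_0$ and the entries of $\gamma$.

Call $\beta$ normal if $w\beta>0$. There are $|w|$ normal roots, and $BwP=w(U_P^-\cap w^{-1}Uw)P$ is defined in the coordinates~\eqref{Eq:LU} by the vanishing of the normal $\xi_\beta$. Let $q_\beta$ be $\xi_\beta$ times a power of $p_0$ that clears its denominator.

Next we give equations for $\calX_w$. Let $\bar w$ be the longest element of $wW_P$, so that $\calX_w$ is the union of the $BvB$ with $v\le\bar w$. An element $z\in W$ is \emph{bigrassmannian} if it has exactly one left descent and one right descent. Every minimal element of $\{z\mid z\not\le\bar w\}$ is bigrassmannian~\cite{GK,RWY}. Bigrassmannian elements are shortest representatives of double cosets of pairs of maximal parabolic subgroups of $W$. In a classical Weyl group of rank $r$ each pair has $O(r^2)$ double cosets, so there are polynomially many bigrassmannian elements.

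Let $z$ be bigrassmannian, with right descent at the simple root $\alpha_i$. Let $\Delta_z$ be the minor whose columns are indexed by the positive roots involving $\alpha_i$ and whose rows are indexed by their images under $z$. The wedge product of these root vectors is a highest weight vector, with weight a positive multiple of the fundamental weight $\omega_i$. So $\Delta_z$ is, up to a scalar, a power of the generalized Pl\"ucker coordinate of weight $z\omega_i$. It is a semi-invariant for the right action of $B$, and it vanishes identically on $BvB$ if and only if $z\not\le v$~\cite[\S3]{FZ}. Set
\[
  y_\tau(\gamma)\ :=\ \sum_{z}c_z\,\Delta_z(\exp(\zeta_z)\gamma)\ +\ \sum_{\beta\ {\rm normal}}c_\beta\,q_\beta(\gamma)\,,
\]
where $z$ runs over the bigrassmannian elements with $z\not\le\bar w$, and $\tau$ consists of the scalars $c_z,c_\beta$ and elements $\zeta_z$ of the Lie algebra of $U$. These polynomials are small and vanish on $\calX_w$. If $\gamma\in BvB$ with $v\not\le\bar w$, then one of these $z$ satisfies $z\le v$. As $BvB=U\gamma B$, we have $\Delta_z(\exp(\zeta_z)\gamma)\ne0$ for some $\zeta_z$. So the common zero set is $\calX_w$.

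Finally, substitute~\eqref{Eq:LU} into $y_\tau$ to obtain a small polynomial $Y(\xi,\pi)$, which vanishes for $\pi\in P$ when the normal $\xi_\beta$ do. Let $\xi(\lambda)$ be obtained by multiplying the normal $\xi_\beta$ by $\lambda$. Then
\[
  Y(\xi,\pi)\ =\ \sum_{\beta\ {\rm normal}}\xi_\beta\int_0^1\frac{\partial Y}{\partial\xi_\beta}(\xi(\lambda),\pi)\,d\lambda\,.
\]
Each integral is a linear combination of the coefficients in $\lambda$ of a small polynomial, and so is small. Clearing denominators gives~\eqref{Eq:syzygy}, where $p$ is a power of $p_0$ with polynomially bounded exponent.
\end{proof}

Local coordinates are now given by a map $\varphi\colon\C^m\to G$ with small entries, where $2\le m\le\dim G$. For instance, a Schubert cell $BwP/P$ is parametrized by $\varphi(x)=\exp(\sum x_\beta E_\beta)w$, the sum being over the positive roots $\beta$ with $w^{-1}\beta<0$. Given conditions $w^1,\dotsc,w^s$ of positive codimensions with sum $m$ and elements $\gamma_1,\dotsc,\gamma_s\in G$, put $\bA(x):=(\gamma_\nu^{-1}\varphi(x))_\nu$ and $Z:=\bA^{-1}(\prod_\nu\calX_{w^\nu})$. We define the family~\eqref{Eq:family} and the polynomial $g$ as before, using Lemma~\ref{L:types}.

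\begin{theorem}\label{T:types}
With $h=g\circ\bA$, the system~\eqref{Eq:system} consists of $m$ small polynomials in $m$ variables, and each of its nonsingular solutions is an isolated point of $Z$. If $Z$ is transverse and lies in the cells, which holds for general $\gamma_1,\dotsc,\gamma_s$, then for general choices these polynomials generate the ideal of $Z$.
\end{theorem}

\begin{proof}
The assertion about general $\gamma_\nu$ is Kleiman's theorem~\cite{Kl}. The proof of Lemma~\ref{L:g} used only the properties listed in Lemma~\ref{L:types}, so it holds on $G^s$. The family has common zero set $Z$. If $Z$ is transverse and lies in the cells, then the members $q^\nu_\beta\circ\bA$ generate the maximal ideal at each of its points, so their differentials span the cotangent space. Now apply Lemma~\ref{L:discard}.
\end{proof}

\begin{remark}
When $G/P$ is cominuscule, Theorem~\ref{T:types} covers every transverse instance. Indeed, by a count of tangent spaces, a solution of a transverse instance is a smooth point of each Schubert variety. The smooth locus of a cominuscule Schubert variety is a single orbit of its stabilizer~\cite{BP}. Multiplying $\gamma_\nu$ on the right by a general element of that stabilizer therefore leaves $Z$ unchanged and puts it in the cells. For the same reason, after replacing each flag by a general flag defining the same Schubert variety, Theorem~\ref{T:main}(3), Corollary~\ref{C:chart}, and Proposition~\ref{P:few} apply to every transverse instance on a Grassmannian.
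\hfill$\diamond$
\end{remark}

\begin{remark}
We leave two questions open. The first is whether all the generators in Theorem~\ref{T:main} can have degree $O(\ell)$. Corollary~\ref{C:chart} achieves this for all but one of them, and Proposition~\ref{P:few} achieves it only with auxiliary variables. The second concerns transverse instances that do not lie in the cells, outside type $A$ and the cominuscule case. To treat them by the method of Lemma~\ref{L:h}, one would need small polynomials generating the ideal of a Schubert variety along its whole smooth locus, which we have not constructed.
\hfill$\diamond$
\end{remark}

\end{document}
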